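\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cin}{C_{\rm in}}
\newcommand{\Cout}{C_{\rm out}}

\title{All-Genus DLCQ String Spectrum from ${\cal N}=2$ SYM Theory\\
at Arbitrary Light-Cone Momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the two-impurity mixing problem in the ${\cal N}=2$ quiver gauge
theory which is dual to strings on the pp-wave with a compact null
direction. The solution holds at one Yang-Mills loop, to all orders in
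non-planar diagrams, and for every number $k$ of units of light-cone
momentum. Previously only $k\leq3$ had been treated. The energies are the
zeros of an explicit finite determinant built from Young diagrams. It
follows that string interactions never lower a level, that the shift obeys
a sharp bound, that for every $k\geq2$ there is a tower of states whose
corrections stop at one string loop, and that fractional world-sheet
momenta disappear at strong string coupling. We correct the known equation
for $k=3$ and give the one for $k=4$. We also obtain a closed genus one
formula which reduces to the ${\cal N}=4$ result at large $k$.
\end{abstract}

\section{Introduction}

According to the AdS/CFT correspondence \cite{Mal,GKP,Wit}, the $1/N$
expansion of a superconformal gauge theory is the loop expansion of a
string theory. Most of the quantitative evidence for this statement
concerns either protected quantities or the planar limit. Much less is
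known about unprotected states of interacting strings. On the gauge theory
side, the obstacle is that non-planar diagrams mix operators with different
numbers of traces.

The plane-wave limit is the simplest place to study this mixing. The free
string can be quantized on the Penrose limit of $AdS_5\times S^5$
\cite{Blau,Met}, and its states were matched with gauge theory operators by
Berenstein, Maldacena and Nastase (BMN) \cite{BMN}. Diagrams of every genus
survive the limit \cite{KPSS,Con1}. The genus one shift of the two-impurity
operators was found in refs.~\cite{BKPSS,Con2}. Beisert, Kristjansen,
Plefka and Staudacher \cite{BKPS} reduced the problem to a quantum
mechanical Hamiltonian and computed the genus two term, where degeneracies
with a continuum of multi-trace states begin to obstruct perturbation
theory. It was also found \cite{VV,PSVVV,SV} that conjugating with the
exponential of the splitting-joining operator makes this Hamiltonian a
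perfect square, with a single contact term. Its spectrum is not known to
all orders in the genus.

Mukhi, Rangamani and Verlinde \cite{MRV} showed that a long ${\cal N}=2$
circular quiver describes the discrete light-cone quantization (DLCQ) of
the same string theory. The light-cone momentum is then a positive integer
$k$, and the multi-string continuum is absent. De Risi, Grignani, Orselli
and Semenoff \cite{DGOS} used this fact to treat the two-impurity problem
to all orders in the genus for $k=1,2,3$, by listing the operators in each
case. For $k=2$ they found that the corrections stop at one string loop,
and they left the reason as an open question. For $k=3$ they proposed a
transcendental equation. Planar finite size corrections were later computed
in ref.~\cite{AFGS}, and the DLCQ string field theory was considered in
ref.~\cite{Young}. To our knowledge, the non-planar spectrum has not been
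found for any $k>3$.

In this paper we find it for all $k$. The main observation is that, in the
double scaling limit, all non-planar effects are carried by one matrix
$\Gamma$. This matrix is the difference between the splitting-joining
operators on the two arcs into which the impurities divide the quiver. It
is diagonal in a basis of Young diagrams, with integer eigenvalues between
$-k$ and $k$. The differential equation can then be integrated, and its
boundary conditions give the finite determinant (\ref{main}), which is our
main result. For $k=2$ it reproduces and explains the energy formula of
ref.~\cite{DGOS}. For $k=3$ it disagrees with their transcendental
equation, and we locate the origin of the difference.

The tools that we use have a long history. Young diagram bases were
introduced for half-BPS operators in ref.~\cite{CJR} and constructed for
general quivers in ref.~\cite{PR}. Permutation methods have been applied to
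the non-planar dilatation operator in, for example,
refs.~\cite{Brown,PRS}. They diagonalize it for giant graviton operators,
whose diagrams have long rows with well separated corners \cite{CKL,KR}.
Here the diagrams have only $k$ boxes and no approximation is made on their
shape.

We begin by setting up the notation.

\section{Preliminaries}

\subsection{The quiver and its double scaling limit}

The gauge group is $SU(N)^M$, as in ref.~\cite{AFGS}. We need the
bi-fundamental scalars $A_I$, which link node $I$ to node $I+1$, and the
traceless adjoint scalars $\Phi_I$. Node labels are taken modulo $M$. (The
gauge group $U(N)^M$ would add operators containing $\Tr\Phi_I$. These are
absent from the operator bases of ref.~\cite{DGOS} as well.) The double
scaling limit is $M,N\to\infty$ with
\be
g_2=\frac MN~,\qquad \ta=\frac{g_{YM}^2N}{M}
\ee
fixed. The string coupling is given by $4\pi g_s=g_{YM}^2=\ta g_2$.

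A state with $k$ units of light-cone momentum and two oscillators is dual
to an operator made of $k$ copies of each $A_I$ and two $\Phi$'s
\cite{MRV}. Its light-cone energy is $2p^-=D-kM$, where $D$ is the
dilatation operator. Its wrapping number $m$ is its momentum under the
shift $I\to I+1$. Our starting point is the one-loop operator
\cite{DGOS,AFGS}
\be
D=kM+2+\frac{\ta M^2}{8\pi^2}H~,\qquad
H=\frac1N\sum_{I=1}^M\Tr\left[F_I\left(\bar A_I\bar\Phi_I-\bar\Phi_{I+1}\bar A_I\right)\right],
\label{D}
\ee
where $F_I=\Phi_IA_I-A_I\Phi_{I+1}$. The barred fields are contracted with
the operator on which $H$ acts, according to
$[\bar A_I]_{ab}[A_I]_{cd}\to\delta_{ad}\delta_{bc}$ and
$[\bar\Phi_I]_{ab}[\Phi_I]_{cd}\to\delta_{ad}\delta_{bc}-\delta_{ab}\delta_{cd}/N$.

We hold $k$ and $m$ fixed in the limit and write the eigenvalues of $M^2H$
as $2\pi^2m^2+2E$, so that
\be
2p^-=2+\frac{\ta}{4\pi^2}\left(\pi^2m^2+E\right).
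\label{energy}
\ee
The eigenvalue called $\lambda$ in ref.~\cite{DGOS} is $2E$. For free
strings there are two possibilities. If both oscillators, with mode numbers
$n_1$ and $n_2$, sit on a string which carries $l\leq k$ units of momentum,
then
\be
E=\frac{\pi^2(n_2-n_1)^2}{l^2}~,\qquad n_1+n_2=lm~.
\label{free}
\ee
If they sit on different strings, level matching on each string gives
$E=\pi^2n^2$ with $n\equiv m$ mod $2$. Our task is to find $E$ as a
function of $g_2$. We shall use the abbreviation $\ep=(-1)^m$.

\subsection{Operators and permutations}

Think of the $k$ copies of the chain $A_1\cdots A_M$ as strands, that is,
as the factors of $(\mathbb C^N)^{\otimes k}$. Let $\bA_I=A_I^{\otimes k}$
and let $\Phi_I^{(i)}$ act on strand $i$. The symmetric group $S_k$
permutes the strands and commutes with $\bA_I$. For $\sigma,\tau\in S_k$
and $I\leq J\leq I+M$ we define
\be
O(\sigma,\tau;I,J)=\tr\left[\sigma\,\Phi_I^{(k)}\,\tau\,\bA_I\cdots\bA_{J-1}\,
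\Phi_J^{(k)}\,\bA_J\cdots\bA_{I+M-1}\right].
\label{ops}
\ee
We say that $\tau$ lies on the inner arc and $\sigma$ on the outer arc.
These are all of the multi-trace operators in which every trace winds
around the quiver. The remaining two-impurity operators contain a factor
$\Tr\Phi_I^2$. Since every term produced by $H$ has a $\Phi$ next to an
$A$, they are never produced. They only add zero eigenvalues of $H$, and we
leave them out.

The operator (\ref{ops}) is unchanged by
\be
(\sigma,\tau)\to(\pi'\sigma\pi^{-1},\pi\tau\pi'^{-1})~,\qquad \pi,\pi'\in S_{k-1}~,
\label{gauge}
\ee
where $S_{k-1}$ fixes strand $k$. We call an orbit of (\ref{gauge}) a trace
structure. Moving $\tau$ to the left shows that a trace structure can also
be described as a triple $(\omega,i,j)$, up to relabelling of the strands.
The cycles of $\omega=\sigma\tau$ are the traces, and $i=\tau^{-1}(k)$ and
$j=k$ are the strands which carry the impurities.

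Let $V$ be the space of functions of the trace structure. Its inner product
is the average over $\sigma$ and $\tau$, which is the same as the average
over labelled triples. There are two unitary involutions on $V$,
\be
(Sf)(\sigma,\tau)=f(\tau,\sigma)~,\qquad (Pf)(\omega,i,j)=f(\omega,j,i)~.
\ee
We write $\Pi_\pm=(1\pm P)/2$ and $V_\pm=\Pi_\pm V$. These involutions
describe the remaining identifications among the operators. Cyclicity of
the trace gives
\be
O(\sigma,\tau;I,J)=O(\tau,\sigma;J,I+M)~,
\label{cyc}
\ee
and when $I=J$ the triples $(\omega,i,j)$ and $(\omega,j,i)$ give the same
operator. For $N\geq k+2$ distinct multi-trace operators are linearly
independent, so there are no further relations.

Finally, let $C=\sum_t t$ be the sum of all transpositions in $S_k$. It is
central, and each of its terms either splits a trace or joins two traces.
Inserting it on one of the arcs defines two commuting Hermitian matrices,
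\be
(\Cout f)(\sigma,\tau)=\sum_tf(t\sigma,\tau)~,\qquad
(\Cin f)(\sigma,\tau)=\sum_tf(\sigma,t\tau)~,
\ee
and we set
\be
\Gamma=\Cin-\Cout~.
\ee
The involution $S$ exchanges $\Cin$ and $\Cout$, so $S\Gamma S=-\Gamma$.
Also, $\Cout$ commutes with $P$, since it acts only on $\omega$.

\subsection{Young diagrams}

We use three standard facts about the symmetric group \cite{OV}. The
content of a box is its column number minus its row number. The boxes which
can be added to or removed from a given diagram all have different
contents, so we label them by their contents. We write $D^R$ for the
irreducible representation with diagram $R$, $d_R$ for its dimension and
$c_R$ for the number of removable boxes of $R$.

\begin{itemize}
\item When restricted to $S_{k-1}$, $R$ contains exactly once each diagram
$T$ obtained by removing one box.

\item $C$ acts in $R$ as the sum of the contents of the boxes of $R$.

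\item In Young's orthogonal basis, the transposition $t_0=(k-1,k)$ has the
diagonal element $1/(a-b)$ on a tableau in which $k$ occupies box $a$ and
$k-1$ occupies box $b$. Its only other element in that row is
$\sqrt{1-(a-b)^{-2}}$, which connects to the tableau with $k$ and $k-1$
exchanged.
\end{itemize}

\section{The mixing problem in the double scaling limit}

\subsection{Action of the dilatation operator}

Suppose that the impurities are at different nodes. The term
$\Tr(F_I\bar A_I\bar\Phi_I)$ in (\ref{D}) replaces
$[\Phi_I]_{ab}[A_I]_{cd}$ by $\delta_{bc}[F_I]_{ad}$. If the $A_I$ is on the
same strand as the impurity, this produces a factor $N$. If it is on
another strand $l$, it produces the transposition $(l,k)$ to the right of
the impurity. The term $\Tr(F_{I-1}\bar\Phi_I\bar A_{I-1})$ acts in the same
way, with the transposition on the left. Suppressing the $\bA$'s, the
action of $NH$ on one impurity is
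\be
\Phi_I^{(k)}\to\left(\Phi_I^{(k)}-\Phi_{I+1}^{(k)}\right)(N+\cJ)
+(N+\cJ)\left(\Phi_I^{(k)}-\Phi_{I-1}^{(k)}\right),\qquad
\cJ=\sum_{l<k}(l,k)~.
\label{hop}
\ee
The $1/N$ term in the contraction of $\Phi$ removes the impurity and
replaces one $A$ by $F$. It therefore contributes first differences with
coefficients of order $1/N^2$ to $H$. Apart from these terms,
\be
H=\sum_{X=I,J}\left[-\nabla_X\hat\nabla_X
-\frac1N\left(\cJ_X^{\rm right}\nabla_X-\cJ_X^{\rm left}\hat\nabla_X\right)\right],
\label{lattice}
\ee
where $\nabla$ and $\hat\nabla$ are the forward and backward differences,
and the superscript says on which side of the impurity $\cJ$ is inserted.

Now $C-\cJ$ is the sum of the transpositions in $S_{k-1}$, which commutes
with $\Phi^{(k)}$. Hence
\be
\cJ_I^{\rm right}-\cJ_I^{\rm left}=\Gamma~,\qquad
\cJ_J^{\rm right}-\cJ_J^{\rm left}=-\Gamma~.
\label{JG}
\ee
At large $M$ the forward and backward differences become equal, so only
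these combinations survive.

To find the eigenvalues, we look for linear functionals on the operators
which are eigenvectors of the transpose of $H$. In the sector with wrapping
number $m$, such a functional has the form
\be
O(\sigma,\tau;I,J)\mapsto e^{i\pi m(I+J)/M}\,\psi_{J-I}(\sigma,\tau)~.
\label{functional}
\ee
With $r=(J-I)/M$, the sequence $\psi_{J-I}$ becomes a $V$-valued function
on $0\leq r\leq1$, and (\ref{lattice}) becomes
\be
-\psi''+g_2\Gamma\psi'=E\psi~.
\label{ode}
\ee
The boundary conditions are
\be
\psi(1-r)=\ep S\psi(r)~,\qquad \Pi_-\psi(0)=0~,\qquad \Pi_+\psi'(0)=0~.
\label{bc}
\ee
The first is (\ref{cyc}) and the second is the identification at $I=J$.
The third comes from the action of $H$ on coincident impurities, and is
derived in Appendix A.

The solutions of (\ref{ode}) which obey the first condition form a space of
dimension $\dim V$. The other two conditions are $\dim V$ linear equations
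on this space. We call their determinant the characteristic determinant. In
Appendix A we show that it is the limit of the characteristic polynomial of
$M^2H$, suitably normalized. Its zeros are therefore exactly the limits of
those eigenvalues which stay finite, with the correct multiplicities.

The problem is self-adjoint. To see this, put
\be
\Sigma(r)=r\Cin+(1-r)\Cout~,
\ee
so that (\ref{ode}) reads $-(e^{-g_2\Sigma}\psi')'=Ee^{-g_2\Sigma}\psi$. The
boundary term $\langle\psi,e^{-g_2\Cout}\psi'\rangle$ at $r=0$ vanishes
because $\Cout$ preserves $V_\pm$. The one at $r=1$ is its reflection. It
follows that $E\geq0$. The states with $E=0$ are the constant vectors with
$P\psi=\psi=\ep S\psi$. Their number does not depend on $g_2$, so they
receive no corrections, and from now on we take $E>0$. We shall also use
the standard fact that, for a self-adjoint problem on a finite interval,
the order of a zero of the characteristic determinant equals the
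multiplicity of the eigenvalue \cite{Nai}.

\subsection{A Schr\"odinger equation}

We can remove the term linear in $g_2$ from both the equation and the
boundary conditions. This relies on the identity
\be
\Pi_-\Gamma\,\Pi_-=0~.
\label{lemma}
\ee
To prove it, note that in terms of triples
\be
(\Gamma f)(\omega,i,j)=\sum_t\left[f(\omega t,t(i),j)-f(\omega t,i,j)\right].
\label{Gtriple}
\ee
Relabelling the strands by $t$ and using the fact that $C$ is central gives
$\sum_tf(\omega t,t(i),t(j))=\sum_tf(\omega t,i,j)$. The value of
$(\Gamma+P\Gamma P)f$ at $(\omega,i,j)$ is therefore
\be
\sum_t\left[f(\omega t,t(i),j)+f(\omega t,i,t(j))-f(\omega t,i,j)-f(\omega t,t(i),t(j))\right].
\ee
A term vanishes unless $t$ moves both $i$ and $j$. In that case $t=(i,l)$,
where $l=j$ if $j\neq i$, and the term is
\[
\pm\left[f(\omega t,i,i)+f(\omega t,l,l)-f(\omega t,i,l)-f(\omega t,l,i)\right].
\]
This is zero if $Pf=-f$. For such $f$ we conclude that
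$P\Gamma f=\Gamma f$, which is (\ref{lemma}).

Now define
\be
\eta(r)=e^{-g_2\Sigma(r)/2}\,\psi'(r)~.
\label{eta}
\ee
By (\ref{ode}) we have
\be
\eta'-\tfrac12g_2\Gamma\eta=-Ee^{-g_2\Sigma/2}\psi~,
\label{inverse}
\ee
so the map from $\psi$ to $\eta$ is invertible when $E\neq0$.
Differentiating once more, we obtain
\be
\cH\eta\equiv\left(-\frac{d^2}{dr^2}+\frac{g_2^2}{4}\Gamma^2\right)\eta=E\eta~.
\label{schr}
\ee
The condition $\Pi_+\psi'(0)=0$ says that $\eta(0)\in V_-$. Given this,
(\ref{lemma}) and (\ref{inverse}) show that $\Pi_-\psi(0)=0$ is equivalent
to $\Pi_-\eta'(0)=0$. The boundary conditions are thus
\be
\eta(1-r)=-\ep S\eta(r)~,\qquad \Pi_+\eta(0)=0~,\qquad \Pi_-\eta'(0)=0~.
\label{bceta}
\ee
They do not involve $g_2$, and they make $\cH$ self-adjoint with respect to
$\int_0^1\langle\eta,\eta\rangle dr$. The positive eigenvalues of $\cH$ and
their multiplicities are those of the original problem.

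The substitution (\ref{eta}) is the DLCQ form of the change of basis and of
the supercharge in refs.~\cite{VV,PSVVV,SV}. The counterpart of
(\ref{lemma}) in those papers is that the cubic matrix elements are even in
the mode number. What we gain from DLCQ is that $\Gamma$ is a finite matrix,
which we now diagonalize.

\section{Two impurities, any $k$}

Let $R$ and $R'$ be diagrams with $k$ boxes, and let $T$ and $T'$ be
diagrams with $k-1$ boxes which are contained in both. In Young's
orthogonal basis, define
\be
f^{RR'}_{TT'}(\sigma,\tau)=\sum_{u\in T'}\sum_{v\in T}D^R_{uv}(\sigma)\,D^{R'}_{vu}(\tau)~.
\label{basis}
\ee
Here $u$ and $v$ are standard tableaux of shapes $T'$ and $T$, completed to
$R$ or $R'$ by a box containing $k$. Products of matrix elements span the
functions on $S_k\times S_k$. By Schur's lemma and the branching rule, the
functions (\ref{basis}) span those which are invariant under (\ref{gauge}).
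By Schur orthogonality they are orthogonal, with squared norm
$d_Td_{T'}/(d_Rd_{R'})$. On them, $\Cout$ and $\Cin$ are the sums of the
contents of $R$ and $R'$.

If $T\neq T'$, then $R=R'=T\cup T'$. There are consequently two kinds of
basis vector.
\begin{itemize}
\item The vectors $f_T^{\alpha\beta}$ have $T'=T$, $R=T+\alpha$ and
$R'=T+\beta$, where $\alpha$ and $\beta$ are boxes which can be added to
$T$. They obey
\be
\Gamma f_T^{\alpha\beta}=(\beta-\alpha)f_T^{\alpha\beta}~,\qquad
Sf_T^{\alpha\beta}=f_T^{\beta\alpha}~.
\label{Gf}
\ee
\item The vectors $h_R^{ab}$ have $R'=R$, $T=R-a$ and $T'=R-b$, where
$a\neq b$ are boxes which can be removed from $R$. They obey
\be
\Gamma h_R^{ab}=0~,\qquad Sh_R^{ab}=h_R^{ba}~.
\ee
\end{itemize}
The kernel of $\Gamma$ has dimension $\sum_Rc_R^2$.

It remains to describe $V_\pm$ in this basis. Let $\mu=(R;a,b)$ run over
the diagrams with $k$ boxes together with a pair $a>b$ of removable boxes.
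The number of such labels is
\be
L_k=\sum_R\binom{c_R}{2}=0,\,0,\,1,\,2,\,5,\,9\qquad\mbox{for }k=1,\dots,6~.
\ee
For comparison, $\dim V=1,4,10,21,40,71$. Define
\be
u_\mu(T;\alpha,\beta)=\frac{\delta_{T,R-a}\,\delta_{\alpha a}}{\beta-b}
-\frac{\delta_{T,R-b}\,\delta_{\alpha b}}{\beta-a}~,
\label{u}
\ee
where each term is present only when its Kronecker symbols are non-zero. In
Appendix B we show that a vector
$\sum x_T^{\alpha\beta}f_T^{\alpha\beta}+\sum y_R^{ab}h_R^{ab}$ belongs to
$V_+$ if and only if, for every $\mu$,
\be
y_R^{ab}=y_R^{ba}~,\qquad
\sum_{T,\alpha,\beta}u_\mu(T;\alpha,\beta)\,x_T^{\alpha\beta}=\frac{y_R^{ab}+y_R^{ba}}{a-b}~.
\label{constraints}
\ee
The orthogonal complement $V_-$ therefore has a basis consisting of the
vectors $h_R^{ab}-h_R^{ba}$ and the vectors
\be
e_\mu=\sum_{T,\alpha,\beta}\frac{d_{T+\alpha}d_{T+\beta}}{d_T^2}\,u_\mu(T;\alpha,\beta)\,f_T^{\alpha\beta}
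-\frac{d_R^2}{d_{R-a}d_{R-b}}\,\frac{h_R^{ab}+h_R^{ba}}{a-b}~.
\label{emu}
\ee

\subsection{Solution}

For an integer $\gamma$, let
\be
q_\gamma=\sqrt{E-\tfrac14g_2^2\gamma^2}~,
\ee
and let $q$ be the matrix obtained by replacing $\gamma$ with $\Gamma$. It
commutes with $S$. The functions below are even in $q$, so the branch of
the square root does not matter.

Split a vector $v\in V$ into its parts $v_\pm$ with $\ep Sv_\pm=\pm v_\pm$.
The general solution of (\ref{schr}) which obeys the first condition in
(\ref{bceta}) is
\be
\eta(r)=\frac{\sin q(\frac12-r)}{q}\,v_++\cos q(\tfrac12-r)\,v_-~.
\ee
At the origin, $\eta(0)=\cD v$ and $\eta'(0)=-\cM\cD v$, where
\be
\cD=\frac{\sin(q/2)}{q}\,\frac{1+\ep S}{2}+\cos(q/2)\,\frac{1-\ep S}{2}~,\qquad
\cM=\frac{q\,(\cos q+\ep S)}{\sin q}~.
\ee
The other two conditions are $(\Pi_+-\Pi_-\cM)\cD v=0$. The first factor is
block triangular on $V_+\oplus V_-$, so the characteristic determinant is,
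up to a sign,
\be
\det\cD\;\det\nolimits_{V_-}\left(\Pi_-\cM\,\Pi_-\right).
\label{dets}
\ee
This is the reduction to vertex data which is familiar from quantum graphs
\cite{BK}. The product is an entire function of $E$, so no solution is lost
at the poles of $\cM$.

The factors in (\ref{dets}) are easily evaluated. Let
\be
Z(E)=\frac{\sin(q_0/2)}{q_0}\quad(m\mbox{ even})~,\qquad
Z(E)=\cos(q_0/2)\quad(m\mbox{ odd})~.
\ee
Each pair $f_T^{\alpha\beta}$, $f_T^{\beta\alpha}$ with $\alpha<\beta$
contributes $\sin q_{\beta-\alpha}/(2q_{\beta-\alpha})$ to $\det\cD$. Each
$f_T^{\alpha\alpha}$ and each $h_R^{ab}+h_R^{ba}$ contributes $Z$. Each
$h_R^{ab}-h_R^{ba}$ is an eigenvector of both $\cD$ and $\cM$ and is
orthogonal to the $e_\mu$. Its total contribution to (\ref{dets}) is $-EZ$
for even $m$ and $Z$ for odd $m$. What is left is proportional to the
determinant of the matrix $K_{\mu\nu}=\langle e_\mu,\cM e_\nu\rangle$.

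We have arrived at the main result. {\bf For every $k$, $m$ and $g_2$, the
positive eigenvalues $E$ in (\ref{energy}), counted with multiplicity, are
the positive zeros of}
\be
\boxed{~{\cal F}_k(E)=Z(E)^{\sum_Rc_R^2}\;
\prod_T\prod_{\alpha<\beta}\frac{\sin q_{\beta-\alpha}}{q_{\beta-\alpha}}\;\det K(E)~.}
\label{main}
\ee
Here $R$ runs over diagrams with $k$ boxes, $T$ over diagrams with $k-1$
boxes, and $\alpha,\beta$ over the boxes which can be added to $T$. The
symmetric $L_k\times L_k$ matrix $K$ is given, for $\mu=(R;a,b)$, by
\begin{align}
K_{\mu\nu}={}&\sum_{T,\alpha,\beta}\frac{d_{T+\alpha}d_{T+\beta}}{d_T^2}\,
\frac{q_{\beta-\alpha}}{\sin q_{\beta-\alpha}}\,u_\mu(T;\alpha,\beta)
\Big[\cos q_{\beta-\alpha}\;u_\nu(T;\alpha,\beta)+\ep\,u_\nu(T;\beta,\alpha)\Big]\nonumber\\
&+\delta_{\mu\nu}\,\frac{2d_R^2}{d_{R-a}d_{R-b}\,(a-b)^2}\,W(E)~,
\qquad\qquad W(E)=\frac{q_0(\cos q_0+\ep)}{\sin q_0}~.
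\label{K}
\end{align}
When $L_k=0$, the determinant is equal to one.

\section{Two impurities, $k\leq4$}

\subsection{$k=1$ and $k=2$}

For $k=1$ we have ${\cal F}_1=Z$, which gives the free spectrum. For $k=2$,
\be
{\cal F}_2=Z^2\,\frac{\sin q_2}{q_2}~.
\ee
There are two uncorrected towers, together with the levels
\be
E=\pi^2n^2+g_2^2~,\qquad n=1,2,\dots
\label{k2}
\ee
This is the energy formula of ref.~\cite{DGOS}, and we can now see why it
truncates. No diagram with two boxes has two removable boxes, so $V_-=0$.
The boundary condition is then just $\eta(0)=0$, which does not mix the
eigenspaces of $\Gamma^2$, and the potential in (\ref{schr}) shifts each
level by a constant.

In ref.~\cite{DGOS} only odd values of $n+m$ were kept. Both parities occur
in (\ref{k2}). The levels with even $n+m$ reduce at $g_2=0$ to the
difference of the two double-trace operators.

\subsection{$k=3$}

The only label is $\mu=([2,1];1,-1)$. For $T=[1,1]$ the non-zero values of
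$u_\mu$ are $\frac12$ at $(\alpha,\beta)=(1,1)$ and $-1$ at $(1,-2)$. The
corresponding weights $d_{T+\alpha}d_{T+\beta}/d_T^2$ are $4$ and $2$. This
diagram contributes $W+2q_3\cot q_3$ to $K$, and so does its transpose
$T=[2]$. The second line of (\ref{K}) is $2W$. Hence
\be
{\cal F}_3=4Z^6\left(\frac{\sin q_3}{q_3}\right)^2\left(W+q_3\cot q_3\right).
\ee
The spectrum consists of five uncorrected towers, the tower
\be
E=\pi^2n^2+\tfrac94g_2^2~,\qquad n=1,2,\dots,
\label{k3a}
\ee
and the solutions of
\begin{align}
\cos\frac{q_0}{2}\;\frac{\sin q_3}{q_3}+\frac{\sin(q_0/2)}{q_0}\,\cos q_3&=0\qquad(m\mbox{ even})~,\nonumber\\
\cos\frac{q_0}{2}\,\cos q_3-q_0\sin\frac{q_0}{2}\;\frac{\sin q_3}{q_3}&=0\qquad(m\mbox{ odd})~.
\label{k3b}
\end{align}
At $g_2=0$ these equations become $\sin(3q_0/2)=0$ and $\cos(3q_0/2)=0$.
This is the spectrum (\ref{free}) of a single string with $l=3$.

The number of uncorrected towers agrees with ref.~\cite{DGOS}, but the rest
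of the spectrum does not. In that paper the tower (\ref{k3a}) was
discarded, and the equation
\be
4\lambda\cosh\sqrt{9g_2^2-2\lambda}+2\lambda-27g_2^2=0~,\qquad\lambda=2E~,
\label{old}
\ee
was obtained in place of (\ref{k3b}). It was derived by continuing a single
component with $\Gamma=\pm3$ smoothly through the integer values of $r$.
However, the vector $e_\mu$ has components with $\Gamma=0$ as well as
$\Gamma=\pm3$. These channels decouple in the differential equation, but
they are coupled by the boundary condition when the impurities meet.

Two checks support (\ref{k3a}) and (\ref{k3b}). First, the free spectrum
must contain a string with $l=2$ and odd mode numbers, accompanied by an
unexcited string with one unit of momentum. These states are missing from
the list in ref.~\cite{DGOS}, and they are supplied by (\ref{k3a}) with odd
$n+m$. Second, for the lowest level with $m=0$, equation (\ref{k3b}) gives
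\be
E=\frac{4\pi^2}{9}+\left(\frac32+\frac{9\sqrt3}{16\pi}\right)g_2^2+\dots,
\label{k3c}
\ee
whereas (\ref{old}) gives the coefficient $\frac94+\frac{27\sqrt3}{8\pi}$.
In Section 6.3 we recover (\ref{k3c}) without Young diagrams, from a formula
which also reproduces the known ${\cal N}=4$ result.

\subsection{$k=4$}

There are two labels, $([3,1];2,-1)$ and $([2,1,1];1,-2)$. The non-zero
values of $u_\mu$ for the first one are
\[
\begin{array}{c|ccc|cc}
T&\multicolumn{3}{c|}{[2,1]}&\multicolumn{2}{c}{[3]}\\ \hline
(\alpha,\beta)&(2,2)&(2,0)&(2,-2)&(-1,-1)&(-1,3)\\
u_\mu&1/3&1&-1&1/3&-1\\
d_{T+\alpha}d_{T+\beta}/d_T^2&9/4&3/2&9/4&9&3
\end{array}
\]
The table for the second is obtained by transposing $T$ and reversing the
signs of $\alpha$ and $\beta$. The second line of (\ref{K}) equals $W$ for
both labels. We find
\be
K_{11}=K_{22}=\tfrac94W+\tfrac32q_2\cot q_2+\tfrac{21}4q_4\cot q_4~,\qquad
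K_{12}=\frac{9\ep\,q_4}{4\sin q_4}~,
\ee
and therefore
\be
{\cal F}_4=\frac9{16}Z^{11}\left(\frac{\sin q_2}{q_2}\right)^2\left(\frac{\sin q_4}{q_4}\right)^3
\prod_\pm\left[3W+2q_2\cot q_2+q_4\,\frac{7\cos q_4\pm3}{\sin q_4}\right].
\label{k4}
\ee
At $g_2=0$ the brackets vanish when $\cos q_0=0$ and when
$\cos q_0=-\ep/2$. These are the fractional modes of strings with $l=4$ and
$l=3$, as required by (\ref{free}). Expanding the lowest level with $m=0$
gives
\be
E=\frac{\pi^2}{4}+\left(\frac52+\frac2\pi\right)g_2^2+\dots
\label{k4c}
\ee

\section{String loop corrections at any $k$}

\subsection{A bound to all orders}

The contents of the boxes which can be added to $T$ range from minus the
length of its first column to the length of its first row. Since $T$ has
$k-1$ boxes, (\ref{Gf}) gives
\be
0\leq\Gamma^2\leq k^2~.
\ee
Thus $\cH$ is the free operator plus $g_2^2$ times a bounded non-negative
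operator. By analytic perturbation theory \cite{Kato}, its eigenvalues lie
on branches which are analytic in $g_2^2$. The genus expansion of each
level therefore has a non-zero radius of convergence. Along a branch, with
$\eta$ normalized,
\be
\frac{dE}{dg_2^2}=\frac14\int_0^1\|\Gamma\eta\|^2dr~.
\label{HF}
\ee
No branch leaves $E=0$, because the multiplicity of $E=0$ in (\ref{ode}) is
constant. Integrating (\ref{HF}), we find that every level obeys
\be
0\leq E(g_2)-E(0)\leq\frac{k^2g_2^2}{4}~,\qquad\mbox{that is,}\qquad
0\leq\delta(2p^-)\leq\frac{k^2g_s^2}{\ta}~.
\label{bound}
\ee
The BMN couplings of the parent ${\cal N}=4$ theory, with $MN$ colors and
R-charge $kM$, are
\be
\lambda'=\frac{\ta}{k^2}~,\qquad\hat g_2=k^2g_2~.
\label{bmn}
\ee
In these variables the upper bound is $\lambda'\hat g_2^2/(16\pi^2)$, which
is independent of $k$.

\subsection{Exact towers}

Both limits in (\ref{bound}) are attained. By (\ref{HF}), a level is
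uncorrected precisely when $\Gamma\eta=0$. In Appendix B we show that
$V_-\cap\ker\Gamma$ is spanned by the vectors $h_R^{ab}-h_R^{ba}$. These
components decouple from the others, and what remains of an uncorrected
solution must vanish at $r=0$. The uncorrected solutions are therefore
spanned by
\be
\eta=\cos(\pi nr)\left(h_R^{ab}-h_R^{ba}\right)\qquad\mbox{and}\qquad
\eta=\sin(\pi nr)\,v~,\quad v\in V_+\cap\ker\Gamma~.
\ee
According to (\ref{constraints}), such a vector $v$ is determined by its
$\sum_Rc_R$ arbitrary components $x_T^{\alpha\alpha}$, and it obeys $Sv=v$.
For both kinds of solution, the reflection condition requires $n$ to be an
integer with $n\equiv m$ mod $2$. There are consequently exactly
\be
\sum_R\frac{c_R(c_R+1)}{2}
\label{count}
\ee
uncorrected states at each such level $E=\pi^2n^2>0$, and none at any other
positive $E$. For $k=1,2,3,4$ this number is $1,2,5,9$.

For the upper limit, take $k\geq2$ and try $\eta=\sin(\pi nr)\,v$ with
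\be
\Gamma^2v=k^2v~,\qquad \ep Sv=(-1)^nv~,\qquad v\in V_+~.
\ee
The first condition requires that $T$ is a hook and that $\alpha,\beta$ are
the boxes added at the ends of its row and its column. There are $k-1$
hooks with $k-1$ boxes, so the first two conditions leave $k-1$ unknowns.
The diagrams $T+\alpha$ and $T+\beta$ are again hooks. Only $k-2$ hooks with
$k$ boxes have two removable boxes, so (\ref{constraints}) imposes at most
$k-2$ equations, and there is a non-zero solution. For every $k\geq2$, every
$m$ and every $n\geq1$, there is thus a state with
\be
2p^-=2+\frac{\ta}{4}\left(m^2+n^2\right)+\frac{k^2g_s^2}{\ta}~.
\label{tower}
\ee
The truncation at one string loop, found in ref.~\cite{DGOS} for $k=2$,
occurs for some states at every higher value of the light-cone momentum.

\subsection{Genus one}

Consider a single string with $k\geq3$ and mode numbers $n_1+n_2=km$.
Suppose that $n_2$ is coprime to $k$. Then $n_2/k$ cannot be written with a
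smaller denominator, so by (\ref{free}) this level is not degenerate with
any multi-string state. Its genus one shift is given by (\ref{HF}) at
$g_2=0$. We evaluate this in Appendix C, directly in the trace basis. The
result is
\be
E=\frac{\pi^2(n_2-n_1)^2}{k^2}+g_2^2\left[\frac{k^2-1}{12}+\frac{5}{8\sin^2\frac{\pi n_2}{k}}
+\frac{k\left(\cot\frac{\pi n_2}{k}-\frac18\cot\frac{2\pi n_2}{k}\right)}{\pi(n_2-n_1)}\right]+O(g_2^4)~.
\label{genus1}
\ee
For $n_2=-n_1=1$ and $k=3,4$ this agrees with (\ref{k3c}) and (\ref{k4c}),
which were obtained from the determinant. If $n_2$ and $k$ have a common
factor, the free level is degenerate with multi-string states, and its
splitting is given by (\ref{main}).

Now set $n_2=-n_1=n$ and let $k\to\infty$ with the couplings (\ref{bmn})
fixed. The bracket in (\ref{genus1}) behaves as
$k^2\left(\frac1{12}+\frac{5}{8\pi^2n^2}+\frac{15}{32\pi^2n^2}\right)$, and
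the genus one term becomes
\be
\delta(2p^-)=\frac{\lambda'\hat g_2^2}{4\pi^2}\left(\frac1{12}+\frac{35}{32\pi^2n^2}\right).
\ee
This is the genus one anomalous dimension of the BMN operators in
${\cal N}=4$ Yang-Mills theory \cite{BKPSS,Con2,BKPS}. It provides an
independent test of (\ref{schr}) and (\ref{bceta}).

\subsection{Strong string coupling}

Since (\ref{main}) is exact in $g_2$, we can also take $g_2\to\infty$ in the
one-loop coefficient $E$, with $k$ fixed. For bounded $E$ and
$\gamma\neq0$,
\be
q_\gamma\cot q_\gamma=\tfrac12|\gamma|g_2+O(1/g_2)~,\qquad
\frac{q_\gamma}{\sin q_\gamma}\to0~,
\ee
and $\sin q_\gamma/q_\gamma$ has no zeros once $g_2$ is large. Away from the
zeros of $Z$ we then have
\be
\frac{1}{g_2}K_{\mu\nu}\to\tfrac12\langle e_\mu,|\Gamma|e_\nu\rangle~.
\ee
This matrix is positive definite, because no non-zero combination of the
$e_\mu$ lies in $\ker\Gamma$ (Appendix B). Hence
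$g_2^{-L_k}Z^{\sum_Rc_R^2}\det K$ tends to a non-zero multiple of
$Z^{\sum_Rc_R^2}$. By the maximum principle, the convergence is uniform near
the zeros of $Z$ as well. Hurwitz's theorem now shows that the positive
levels which stay finite tend to $E=\pi^2n^2$ with $n\equiv m$ mod $2$, and
that each of these values is reached by exactly $\sum_Rc_R^2$ levels. In
terms of the integers $(m\pm n)/2$,
\be
2p^-\to2+\frac{\ta}{2}\left[\left(\frac{m+n}{2}\right)^2+\left(\frac{m-n}{2}\right)^2\right].
\label{strong}
\ee
These are the energies of a free string with one unit of light-cone
momentum. The fractional world-sheet momenta of long strings have
disappeared. For example, the lowest positive level with $m=0$ rises from
$4\pi^2/k^2$ at $g_2=0$ to $4\pi^2$.

\section{Summary and Conclusions}

We have diagonalized the one-loop dilatation operator of the ${\cal N}=2$
quiver theory on operators with two $\Phi$ impurities, in the double scaling
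limit and for arbitrary $k$, $m$ and $g_2=M/N$. The resulting predictions
for the DLCQ string are the following.

\begin{itemize}
\item The levels with $E=0$ are not corrected. All other levels are the
zeros of (\ref{main}). For $k=3$ and $k=4$ this reduces to the elementary
equations (\ref{k3a}), (\ref{k3b}) and (\ref{k4}).

\item The genus expansion of each level converges at small coupling. Each
level is a non-decreasing function of the string coupling, and its shift is
at most $k^2g_s^2/\ta$.

\item The uncorrected states are counted by (\ref{count}). For every
$k\geq2$ there is also a tower (\ref{tower}) whose corrections stop at one
string loop and saturate the bound.

\item The genus one shift of a non-degenerate single-string state is
(\ref{genus1}). It tends to the ${\cal N}=4$ value when the null circle is
decompactified.

\item At strong string coupling, the levels which stay finite approach the
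free energies (\ref{strong}) of a string with $k=1$.
\end{itemize}

All of these statements concern the first order in $\ta$. We have taken
$k\to\infty$ only in the genus one term. Beyond that order the multi-string
levels become dense, and we make no claim about the limit of an individual
level. With three or more impurities, (\ref{hop}) and (\ref{JG}) still apply
to each impurity, but the problem has more than one relative coordinate and
we have not solved it.

It would be interesting to derive these results from string field theory.
The tower (\ref{tower}) is a natural first target, since its shift does not
depend on the mode numbers and all of its higher string loop corrections
must cancel.

\appendix

\section{Contact terms and the continuum limit}

In this Appendix we derive the last condition in (\ref{bc}) and show that
the lattice spectrum converges. Put $\chi_s=M(\psi_{s+1}-\psi_s)$. The
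symbol $O(1/M)$ will denote a linear expression in the neighboring values of
$\psi$ and $\chi$ whose coefficients are of order $1/M$, uniformly for
bounded complex $E$.

For $1\leq s\leq M-1$ we apply the functional (\ref{functional}) to
(\ref{lattice}). Up to $O(1/M)$, the first differences become
\begin{align}
M\nabla_I&\to-\chi_{s-1}+i\pi m\psi_s~,& M\hat\nabla_I&\to-\chi_s+i\pi m\psi_s~,\nonumber\\
M\nabla_J&\to\chi_s+i\pi m\psi_s~,& M\hat\nabla_J&\to\chi_{s-1}+i\pi m\psi_s~.
\end{align}
The second differences give $4\psi_s-2\cos(\pi m/M)(\psi_{s+1}+\psi_{s-1})$.
We multiply the equation by $M^2$. The $1/N^2$ terms which were omitted from
(\ref{lattice}) are then $O(1/M)$, and the terms containing $i\pi m$ cancel
by (\ref{JG}). The result is
\be
M(\chi_s-\chi_{s-1})=g_2\Gamma\chi_s-E\psi_s+O(1/M)~.
\ee
One step in $s$ therefore multiplies $(\psi,\chi)$ by the $s$-independent
matrix
\be
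1+\frac1M\begin{pmatrix}0&1\\-E&g_2\Gamma\end{pmatrix}+O(M^{-2})~.
\label{transfer}
\ee
Its power $\lfloor rM\rfloor$ converges to the transfer matrix of
(\ref{ode}), uniformly for bounded $E$.

Now take $I=J$. Write $O_v$ for the operator with trace structure
$v=(\omega,i,j)$, and let
\be
B_v=2O_v(I,I)-O_v(I-1,I)-O_v(I,I+1)~.
\ee
A factor of $N$ arises only when the contracted $\Phi$ and $A$ are adjacent
in a trace. If $i=j$, the left impurity can then move only to the left and
the right one only to the right, which gives $B_v$. If $i\neq j$, each
impurity can move both ways, which gives $B_v+B_{Pv}$. Every other
contraction has a coefficient of order $1/N$ or smaller and contains one
factor of $F$. It either vanishes, because it isolates $\Tr\Phi_I$, or it is
a first difference $O_w(I,I)-O_w(I-1,I)$ or $O_w(I,I)-O_w(I,I+1)$ for some
trace structure $w$. The number of these terms depends only on $k$.
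Multiplying the eigenvalue equation by $M$, we obtain
\be
\Pi_+\chi_0=O(1/M)~.
\label{contact}
\ee
Together with the exact relation $\Pi_-\psi_0=0$, this gives the conditions
at $r=0$ in (\ref{bc}).

Finally, we solve the lattice equations outward from the midpoint. The
relation $\psi_{M-s}=\ep S\psi_s$ leaves $\dim V$ free constants there. They
are the part of $\psi$ with $\ep S=1$ and the part of $\chi$ with
$\ep S=-1$. Each equation determines the next value of $\psi$. The
coefficient of that value is a non-zero multiple of the identity up to
$O(1/N)$, so it is invertible, and it does not depend on $E$. This procedure
is Gaussian elimination with constant pivots. Hence the determinant of the
remaining conditions, $\Pi_-\psi_0=0$ and (\ref{contact}), is a constant
multiple of $\det(M^2H-2\pi^2m^2-2E)$ in the sector with wrapping number
$m$. By (\ref{transfer}) and (\ref{contact}), it converges uniformly for
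bounded $E$ to the characteristic determinant of (\ref{ode}) and (\ref{bc}).
The latter is not identically zero, since the problem is self-adjoint. By
Hurwitz's theorem the zeros converge, together with their multiplicities.

\section{The subspaces $V_\pm$}

In this Appendix we derive (\ref{constraints}). The involution $P$ fixes the
trace structures with $i=j$. Every other structure has a representative
$(\sigma,t_0)$, with $t_0=(k-1,k)$, which is the triple $(\sigma t_0,k-1,k)$.
Exchanging the impurities and relabelling by $t_0$ turns it into
$(t_0\sigma t_0,t_0)$. Thus $f\in V_+$ if and only if
$f(\sigma,t_0)=f(t_0\sigma t_0,t_0)$ for all $\sigma$. If we expand
\be
f(\sigma,t_0)=\sum_R\tr\left[D^R(\sigma)Y_R\right],
\ee
the condition is that each $Y_R$ commutes with $D^R(t_0)$.

Both matrices commute with $S_{k-2}$. They therefore split into blocks
labelled by the diagrams $U\subset R$ with $k-2$ boxes, and each block acts
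on the diagrams $T$ with $U\subset T\subset R$. If the two boxes of $R$
outside $U$ are adjacent, the block is one-dimensional and there is no
condition. Otherwise $U=R-a-b$ for two removable boxes $a>b$. In the basis
$T=R-a,\ R-b$, the definition (\ref{basis}) and Young's orthogonal form give
\be
D^R(t_0)=\begin{pmatrix}\frac1{a-b}&\rho\\[1mm] \rho&-\frac1{a-b}\end{pmatrix},\qquad
Y_R=\begin{pmatrix}\sum_\beta\frac{x_{R-a}^{a\beta}}{\beta-b}&\rho\,y_R^{ab}\\[2mm]
\rho\,y_R^{ba}&\sum_\beta\frac{x_{R-b}^{b\beta}}{\beta-a}\end{pmatrix},
\ee
where $\rho=\sqrt{1-(a-b)^{-2}}\neq0$. For instance, $1/(\beta-b)$ is the
diagonal element of $t_0$ in $R'=R-a+\beta$ when $k$ occupies box $\beta$ and
$k-1$ occupies box $b$.

A $2\times2$ matrix commutes with this block of $D^R(t_0)$ exactly when it
is a multiple of the identity plus $yD^R(t_0)$ for some $y$. The
off-diagonal entries give $y_R^{ab}=y_R^{ba}=y$, and the difference of the
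diagonal entries must be $2y/(a-b)$. These are the conditions
(\ref{constraints}). Dividing the coefficients of the second condition by
the squared norms of the basis vectors gives (\ref{emu}). The $e_\mu$ are
linearly independent because each contains its own $h_R^{ab}+h_R^{ba}$.

We also need the fact that $\Gamma\sum_\mu z_\mu e_\mu=0$ implies $z=0$. Fix
$T$ and $\alpha$. By (\ref{u}), the component of $\sum_\mu z_\mu e_\mu$ along
$f_T^{\alpha\beta}$ is a positive multiple of
\be
\sum_b\frac{\zeta_b}{\beta-b}~,
\ee
where $b$ runs over the removable boxes of $T$. Here $\zeta_b=\pm z_\mu$ if
$T+\alpha$ and the pair $\{\alpha,b\}$ form a label $\mu$, and $\zeta_b=0$
otherwise. The sum must vanish for all $\beta\neq\alpha$. A diagram has one
more addable box than it has removable boxes, so this is a square system.
Its matrix $1/(\beta-b)$ is a Cauchy matrix, which is non-singular, and so
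all $\zeta_b$ vanish. Every $z_\mu$ appears for some $T$ and $\alpha$, so
$z=0$. In particular, $V_-\cap\ker\Gamma$ is spanned by the vectors
$h_R^{ab}-h_R^{ba}$.

\section{The genus one sums}

In this Appendix we derive (\ref{genus1}). Let
\be
p=\frac{\pi(n_2-n_1)}{k}~,\qquad\theta=p+\pi m=\frac{2\pi n_2}{k}~.
\ee
Since $k\geq3$ and $n_2$ is coprime to $k$, neither $\theta$ nor $2\theta$ is
a multiple of $2\pi$. In particular $p\neq0$.

A single-trace structure is labelled by the number $w=0,\dots,k-1$ of
complete turns around the quiver between the first impurity and the second.
The involution $P$ sends $w$ to $k-w$ modulo $k$, and $S$ sends $w$ to
$k-1-w$. The function which equals
\be
\eta_w(r)=\sin(\theta w+pr)=\ep^w\sin p(w+r)
\ee
on these structures, and vanishes on all others, obeys (\ref{bceta}) and has
$E=p^2$ at $g_2=0$.

In the inner product, a trace structure is weighted by the inverse of the
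order of its symmetry group, up to a common factor which we drop. The
squared norm of $\eta$ is then $k/2$. By (\ref{JG}), $\Gamma$ is the
difference between reconnecting strands just after and just before the first
impurity. Thus $\Gamma\eta$ is supported on double-trace structures, which
are of two kinds.

In the first kind, both impurities are in a trace of length $l$, with
separation $w=0,\dots,l-1$. The weight is $1/(k-l)$. The empty trace can be
joined in $k-l$ ways. Joining it after the first impurity increases $w$ by
$k-l$, and joining it before leaves $w$ unchanged. Therefore
\be
\Gamma\eta=(k-l)\left(\eta_{w+k-l}-\eta_w\right)
=-2(k-l)\sin\frac{\theta l}{2}\,\cos\left(\theta w+pr-\frac{\theta l}{2}\right).
\ee
Using $2p\equiv2\theta$ mod $2\pi$, the contribution to
$\int\|\Gamma\eta\|^2dr$ is
\be
X_1=\sum_{l=1}^{k-1}(k-l)(1-\cos\theta l)\left(l+\frac{\sin\theta l}{p}\right).
\ee

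In the second kind, the first impurity is in a trace of length $l$ and the
second is in a trace of length $k-l$. The weight is one. Joining after the
first impurity gives the separations $0,\dots,k-l-1$, and joining before it
gives $l,\dots,k-1$. Therefore
\be
\Gamma\eta=\sum_{w=0}^{k-l-1}\left(\eta_w-\eta_{w+l}\right)
=\frac{1-\cos\theta l}{\sin(\theta/2)}\,\cos\left(pr-\frac\theta2\right),
\ee
and the contribution is
\be
X_2=\frac{1}{2\sin^2(\theta/2)}\left(1+\frac{\sin\theta}{p}\right)\sum_{l=1}^{k-1}(1-\cos\theta l)^2~.
\ee

The sums over $l=1,\dots,k-1$ which we need are
\begin{align}
\sum_ll(k-l)&=\frac{k(k^2-1)}{6}~,&\sum_ll(k-l)\cos\theta l&=-\frac{k}{2\sin^2(\theta/2)}~,\nonumber\\
\sum_l(1-\cos\theta l)^2&=\frac{3k}{2}~,&\sum_l(k-l)\sin\theta l&=\frac k2\cot\frac\theta2~,
\end{align}
together with the last one at $2\theta$. They give
\begin{align}
X_1&=\frac{k(k^2-1)}{6}+\frac{k}{2\sin^2(\theta/2)}+\frac{k}{2p}\left(\cot\frac\theta2-\frac12\cot\theta\right),\nonumber\\
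X_2&=\frac{3k}{4\sin^2(\theta/2)}+\frac{3k}{2p}\cot\frac\theta2~.
\end{align}
By (\ref{HF}), the coefficient of $g_2^2$ in $E$ is $(X_1+X_2)/(2k)$, which is
the bracket in (\ref{genus1}).

\end{document}
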